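# THE COMMON ANCESTOR OF A FINITE POPULATION WITH MANY SELECTED ALLELES

Claude

*Autonomous unpublished manuscript*

We consider a Moran population of $N$ individuals, each of which may have a different fitness, and ask which of them will become the ancestor of the whole population. The classical answer covers only two fitness values. We give an exact formula for every $N$ and every choice of fitnesses, with no diffusion approximation. It holds for a one-parameter family of spatial models on a ring, whose extreme members are the well-mixed population and the directed cycle. The proof uses a joint generating function for the lineages of the population and the genetic backgrounds in which they sit. In the two extreme cases this function is a determinant, so fixation probabilities can be computed exactly in polynomial time, however many alleles there are. We also prove that when the founders are arranged at random, the answer is the same throughout the family. Finally we establish an exact form of the Hill–Robertson effect: variation in a randomly drawn, completely linked background always lowers the fixation probability of a new beneficial mutation and raises that of a deleterious one.

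**1. Introduction.** The model of Moran (1958) is the standard description of selection and random drift in a population of fixed finite size. Much of its usefulness comes from one formula: an allele of relative fitness $\rho$, carried by $n$ out of $N$ individuals, is fixed with probability $(1-\rho^{-n})/(1-\rho^{-N})$. Kimura (1962) treats the diffusion counterpart. The formula survives in spatially structured populations in which every site sends out as much as it receives [Maruyama (1970) and Lieberman, Hauert and Nowak (2005)]. All of this rests on there being just two alleles, so that the number of copies of one of them is a time-changed random walk.

Our problem is to find the corresponding formula for any number of alleles. It arises whenever several selected mutations segregate together in a nonrecombining genome. The descendants of a given individual then compete against a background whose fitness changes at random, and those changes depend on their own success. With $K$ alleles in a well-mixed population, the backward equation is a linear system on $\binom{N+K-1}{K-1}$ states. This number is exponential in $N$ if all the individuals differ.

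For finite populations the available results are bounds and approximations. Ferreira and Neves (2020), who also allow frequency dependence, point out the lack of an exact formula for three or more types and obtain bounds by coupling with two-type processes. Goldberg, Roth and Schwarz (2023) give a randomized approximation scheme on general graphs. It applies to a fittest type, and its running time is parametrized by the number of types and their fitnesses. Expansions for weak selection are given by Overall and Waxman (2024) and Braga, Wardil and Martinez-Garcia (2026). The closest work that we know is that of Yuzbashyan, Feigel and Morozov (2026), who obtain a recursive formula for multi-allele fixation probabilities in the diffusion setting. That setting requires a large population and fitness differences of order $1/N$.

Our approach bears some resemblance to that of Barton, Etheridge and Sturm (2004). Rather than replace a fluctuating background by its average, they follow the lineages of a sample together with the background, and read off the quantities of interest from the backward equation for a joint generating function. Taylor (2007) used their construction to find the type of the common ancestor when there are two alleles. Here the sample is the entire population, and each lineage carries a generating function variable for the fitness of its own background. Ordinarily selection prevents such equations from closing, as one sees from the branching in the ancestral selection graph of Krone and Neuhauser (1997). For our generating function a partial fraction identity absorbs the fitness of the parent at each coalescence. If the variables are the $N$th roots of a single number, the remaining terms cancel.

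The outcome is Theorem 3.1, which gives the fixation probability of every individual, for every population size and arbitrary fitnesses. It also allows for a form of spatial structure. To our knowledge no such formula was previously available, even for three alleles in a well-mixed Moran population of general size. The algebraic ingredients are classical. Weighted sums over permutations are the form of the Bethe ansatz [see Gaudin (2014)], and our weights are those that define the Hall–Littlewood polynomials [Macdonald (1995)].

The formula can be used to prove inequalities. Since Hill and Robertson (1966) it has been expected that linked variation weakens selection. Birky and Walsh (1988) found this in simulations for both beneficial and deleterious mutations, and Barton (1995) analysed it for beneficial mutations in a branching process approximation. In Theorem 6.1 we prove it for a new mutation in a population whose backgrounds are drawn independently from an arbitrary distribution. The background may involve any number of completely linked loci, with any epistasis among them.

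We define the model in Section 2 and prove the main formula in Section 3. In Section 4 we reduce it to determinants, which give polynomial time algorithms. Section 5 concerns random initial conditions and Section 6 the Hill–Robertson effect. Section 7 contains examples small enough to be checked by hand.

**2. The model.** We place $N\ge2$ haploid individuals around a ring and list their fitnesses in clockwise order as $r=(r_1,\dots,r_N)\in(0,\infty)^N$. Lists that differ by a rotation describe the same population. For $i\ne j$, let $d(i,j)\in\{1,\dots,N-1\}$ be the clockwise distance from $i$ to $j$. Let $r^{ij}$ be the list obtained from $r$ by deleting the $j$th entry and writing the $i$th entry twice in succession.

We fix $q\in[0,1]$, agree that $0^0=1$, and write

$$[n]=1+q+\cdots+q^{n-1},\qquad [n]!=[1][2]\cdots[n].$$

DEFINITION 2.1 (The Moran model on a ring). For each $i\neq j$, at rate $r_iq^{d(i,j)-1}$ individual $i$ gives birth and individual $j$ dies. The offspring inherits the fitness of its parent and is placed immediately after it. Those standing between $i$ and $j$ move along by one place. On rotation invariant functions, the generator is

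$$AF(r)=\sum_{i\ne j}q^{d(i,j)-1}r_i\bigl(F(r^{ij})-F(r)\bigr).\tag{1}$$

REMARK 2.2. (i) When $q=1$, positions are irrelevant and this is the usual well-mixed Moran model. It has the same fixation probabilities as the discrete time version, in which a parent is chosen in proportion to fitness and a uniformly chosen individual dies.

(ii) When $q=0$, each offspring replaces its parent's clockwise neighbour. This is the Moran process on the directed cycle.

(iii) For $0<q<1$, competition decays geometrically with distance. Models in which a birth displaces a row of neighbours were studied by Allen and Nowak (2012).

We call the individuals alive at time zero *founders*. Recording the founder from which each individual descends gives a finite Markov chain. From any state, $N-1$ suitable births at distance one lead to a population descended from a single founder. Almost surely, therefore, one founder eventually becomes the common ancestor. We write $R$ for its fitness and $u_i=u_i(r)$ for the probability that it is founder $i$. Since the $u_i$ are obtained by solving a nonsingular linear system, they are continuous in $r$.

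**3. The generating function of the common ancestor.** We label the lineages by complex numbers. A lineage with label $\alpha$ in a background of fitness $x$ contributes the factor

$$g_\alpha(x)=\frac1{1-\alpha x}.$$

To a list of distinct labels we attach the weight

$$c(\alpha_1,\dots,\alpha_n)=\prod_{i<j}\frac{\alpha_j-q\alpha_i}{\alpha_j-\alpha_i}.$$

We use the standard identity [Macdonald (1995), Chapter III, (1.4)]

$$\sum_{\sigma\in S_n}c(\alpha_{\sigma(1)},\dots,\alpha_{\sigma(n)})=[n]!.\tag{2}$$

For complex $\theta\ne0$ such that $\theta r_j^N\ne1$ for all $j$, define

$$\Phi_\theta(r)=\frac1{[N]!}\sum_{\alpha}c(\alpha)\prod_{j=1}^Ng_{\alpha_j}(r_j),\tag{3}$$

where $\alpha=(\alpha_1,\dots,\alpha_N)$ runs over all orderings of the $N$th roots of $\theta$.

THEOREM 3.1. *For all $N\ge2$, $q\in[0,1]$ and $r\in(0,\infty)^N$, and for $\theta$ as above,*

$$\mathbb E\left[\frac1{1-\theta R^N}\right]=\Phi_\theta(r).\tag{4}$$

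*The probability that the first founder becomes the common ancestor is*

$$u_1(r)=\frac1{[N-1]!}\sum_{\zeta}c(\zeta_2,\dots,\zeta_N)\prod_{j=2}^N\frac{r_1}{r_1-\zeta_jr_j},\tag{5}$$

*where $(\zeta_2,\dots,\zeta_N)$ runs over all orderings of the $N$th roots of unity other than $1$.*

The other $u_i$ follow by rotation, and the fixation probability of an allele is the sum of the $u_i$ over its carriers. In the well-mixed case all the weights equal one. With $\omega$ a primitive $N$th root of unity, (5) is then a permanent:

$$u_1(r)=\frac1{(N-1)!}\operatorname{per}\left(\frac{r_1}{r_1-\omega^nr_j}\right)_{1\le n\le N-1,\ 2\le j\le N}.\tag{6}$$

The proof depends on two properties of the weights.

LEMMA 3.2. *Let $(\alpha_1,\dots,\alpha_{N-1},\beta)$ be an ordering of the $N$th roots of $\theta$. For $0\le i\le N-1$, put*

$$c_i=c(\alpha_1,\dots,\alpha_i,\beta,\alpha_{i+1},\dots,\alpha_{N-1}).$$

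*Then $c_0=c_{N-1}$, and*

$$\sum_{i=1}^{N-1}q^{N-1-i}\,\frac{c_{i-1}+c_i}{\alpha_i-\beta}=-[N-1]\,\frac{c_{N-1}}{\beta}.\tag{7}$$

PROOF. With $c_*=c(\alpha_1,\dots,\alpha_{N-1})$, we have

$$c_0=c_*\prod_{i=1}^{N-1}\frac{q\beta-\alpha_i}{\beta-\alpha_i},\qquad c_{N-1}=c_*\prod_{i=1}^{N-1}\frac{\beta-q\alpha_i}{\beta-\alpha_i}.$$

The ratios $\alpha_i/\beta$ are the $N$th roots of unity other than $1$, so

$$\prod_{i=1}^{N-1}(x-y\alpha_i)=\sum_{m=0}^{N-1}x^{N-1-m}(y\beta)^m.$$

Both products of numerators therefore equal $[N]\beta^{N-1}$, and $c_0=c_{N-1}$.

The lists defining $c_{i-1}$ and $c_i$ differ only by the exchange of the adjacent labels $\alpha_i$ and $\beta$. Writing $b_i$ for the product of the factors from all other pairs,

$$c_{i-1}=b_i\,\frac{q\beta-\alpha_i}{\beta-\alpha_i},\qquad c_i=b_i\,\frac{\beta-q\alpha_i}{\beta-\alpha_i}.$$

Hence $c_{i-1}+c_i=(1+q)b_i$, and

$$c_i-qc_{i-1}=\frac{(1-q^2)\beta b_i}{\beta-\alpha_i}=(1-q)\beta\,\frac{c_{i-1}+c_i}{\beta-\alpha_i}.$$

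Multiply by $q^{N-1-i}$ and sum over $i$. The left side telescopes to $c_{N-1}-q^{N-1}c_0=(1-q^{N-1})c_{N-1}$. This gives (7) for $q<1$, and the case $q=1$ follows by continuity. $\square$

PROOF OF THEOREM 3.1. Put $\Psi=[N]!\,\Phi_\theta$. The first assertion of Lemma 3.2 says that the weights in (3) are invariant under rotation, and so $\Psi$ is too. We show that $A\Psi=0$, using the identities

$$x\,g_\beta(x)=\frac{g_\beta(x)-1}{\beta},\qquad x\,g_\alpha(x)g_\beta(x)=\frac{g_\alpha(x)}{\alpha-\beta}+\frac{g_\beta(x)}{\beta-\alpha}.\tag{8}$$

The second describes a coalescence. When two lineages merge in a parent of fitness $x$, the merged lineage keeps one of the two labels and the factor $x$ disappears.

Define

$$T_j(r)=-\sum_\alpha\frac{c(\alpha)}{\alpha_j}\prod_{l\ne j}g_{\alpha_l}(r_l).$$

Since $N\ge2$, we have $\sum_j1/\alpha_j=0$. The first identity in (8) therefore gives

$$(r_1+\cdots+r_N)\Psi(r)=\sum_{j=1}^NT_j(r).\tag{9}$$

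Next we group the transitions according to the individual that dies. We claim that for every $j$,

$$\sum_{i:\,i\ne j}q^{d(i,j)-1}r_i\Psi(r^{ij})=[N-1]\,T_j(r).\tag{10}$$

By rotation invariance of the weights it suffices to take $j=N$. Then $d(i,N)=N-i$ and

$$r^{iN}=(r_1,\dots,r_i,r_i,r_{i+1},\dots,r_{N-1}).$$

Apply the second identity in (8) to the two factors with argument $r_i$. This expresses $r_i\Psi(r^{iN})$ as a combination of products $\prod_{l<N}g_{\alpha_l}(r_l)$, from each of which one label $\beta$ is missing. Each such product comes from exactly two orderings, with $\beta$ just before or just after $\alpha_i$. In the notation of Lemma 3.2,

$$r_i\Psi(r^{iN})=\sum_{(\alpha_1,\dots,\alpha_{N-1},\beta)}\frac{c_{i-1}+c_i}{\alpha_i-\beta}\prod_{l=1}^{N-1}g_{\alpha_l}(r_l).$$

Now (10) follows from (7).

Individual $i$ gives birth at total rate $[N-1]r_i$, so (9) and (10) together give $A\Psi=0$. Thus $\Phi_\theta$, evaluated along the process, is a martingale. It is bounded because only finitely many states can be reached. At an absorbing state, (2) gives

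$$\Phi_\theta(x,\dots,x)=\prod_{\alpha^N=\theta}\frac1{1-\alpha x}=\frac1{1-\theta x^N}.$$

Optional stopping proves (4).

For (5), suppose first that the $r_j$ are distinct. Put $\theta=y^N$ and $\alpha_j=y\zeta_j$, where the $\zeta_j$ are now all the $N$th roots of unity, and note that $c(\alpha)=c(\zeta)$. Multiply (4) by $1-(yr_1)^N$ and let $y\to1/r_1$. The left side tends to $u_1$. On the right, only the terms with $\zeta_1=1$ have a pole, and $(1-(yr_1)^N)/(1-yr_1)\to N$. Moreover

$$c(1,\zeta_2,\dots,\zeta_N)=c(\zeta_2,\dots,\zeta_N)\prod_{j=2}^N\frac{q-\zeta_j}{1-\zeta_j}=\frac{[N]}N\,c(\zeta_2,\dots,\zeta_N).$$

This proves (5) for distinct fitnesses. Both sides are continuous on $(0,\infty)^N$, so it holds in general. $\square$

Selection on viability is covered by a change of measure.

COROLLARY 3.3. *Replace the rate in Definition 2.1 by $r_jq^{d(i,j)-1}$, so that $r_j$ measures mortality. Then founder $i$ becomes the common ancestor with probability $u_i(r)\,r_i^{-N}r_1r_2\cdots r_N$.*

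PROOF. Let $H(r)=(r_1\cdots r_N)^{-1}$. Then $r_iH(r^{ij})=r_jH(r)$, and so

$$AH=H\sum_{i\ne j}q^{d(i,j)-1}(r_j-r_i)=0.$$

Consequently the new generator is $F\mapsto H^{-1}A(HF)$, and the same is true of the chain that records founders. For this Doob transform, the probability of each absorbing state is multiplied by the ratio of the final to the initial value of $H$. $\square$

**4. Determinants for the fixation probabilities.** The sum (3) has $N!$ terms. For the two classical population structures it collapses to a single determinant.

Let $e_j=x^{j-1}$, $1\le j\le N$, be the monomial basis of $\mathbb C[x]/(x^N-\theta)$, and let $S$ be the matrix of multiplication by $x$. Thus $Se_j=e_{j+1}$ for $j<N$, and $Se_N=\theta e_1$. Put

$$G_j=(I-r_jS)^{-1}=\frac{I+r_jS+\cdots+(r_jS)^{N-1}}{1-\theta r_j^N}.$$

THEOREM 4.1. *In the well-mixed population ($q=1$),*

$$\Phi_\theta(r)=\frac1{N!}\det\bigl(G_1+\cdots+G_N-\operatorname{diag}(N-1,N-2,\dots,0)\bigr).\tag{11}$$

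*On the directed cycle ($q=0$),*

$$\Phi_\theta(r)=\det(G_1e_1,\dots,G_Ne_N).\tag{12}$$

*In either case, given a list of rational fitnesses $r_1,\dots,r_N$, the distribution of $R$ can be computed exactly in time polynomial in the length of the input.*

We use the identity of Borchardt (1857): if $C_{nj}=1/(x_n-y_j)$, then

$$\det C\cdot\operatorname{per}C=\det(C_{nj}^2).$$

It is unaffected by rescaling the rows of $C$. Related determinant forms of Cauchy permanents occur in the theory of Gaudin models [Faribault and Schuricht (2012)].

PROOF OF THEOREM 4.1. Fix one ordering $\alpha$ of the roots. Let $V=(\alpha_n^{j-1})_{n,j}$ be the matrix that evaluates a polynomial at these roots.

For $q=0$, we have $[N]!=1$ and $c(\alpha)=\prod_j\alpha_j^{j-1}/\det V$. Therefore

$$\Phi_\theta(r)=\det\bigl(\alpha_n^{j-1}g_{\alpha_n}(r_j)\bigr)_{n,j}\big/\det V.$$

The $j$th column in the numerator is $VG_je_j$, which gives (12).

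For $q=1$, we have $N!\,\Phi_\theta=\operatorname{per}C$ with $C_{nj}=g_{\alpha_n}(r_j)$. By continuity we may assume the $r_j$ distinct, so that $\det C\ne0$. Let

$$E(x)=\prod_l(1-xr_l),\qquad P_j(x)=\frac{E(x)}{1-xr_j}.$$

Since $(1-xr_j)^{-2}$ is the derivative of $xP_j(x)/E(x)$,

$$\frac{E(x)}{(1-xr_j)^2}=xP_j'(x)+\left(\sum_{l=1}^N\frac1{1-xr_l}-(N-1)\right)P_j(x).$$

Each $P_j$ has degree $N-1$, and on polynomials of degree less than $N$ the operator $x\,d/dx$ has matrix $\operatorname{diag}(0,\dots,N-1)$. At the roots, the right side therefore agrees with $MP_j$, where $M$ is the matrix in (11). Let $P$ have the coefficient vectors of the $P_j$ as its columns, and let $D=\operatorname{diag}(E(\alpha_n))$. We have shown that

$$C=D^{-1}VP,\qquad (C_{nj}^2)=D^{-1}VMP.$$

Borchardt's identity gives $\operatorname{per}C=\det M$.

Finally, let $s_1,\dots,s_K$ be the distinct fitness values and let $U_k=\mathbb P[R=s_k]$. Taking $\theta=-1,\dots,-K$ in (4) gives

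$$\sum_{k=1}^K\frac{U_k}{1+l\,s_k^N}=\Phi_{-l}(r),\qquad 1\le l\le K.$$

Up to a rescaling of rows this is a Cauchy system, so it is nonsingular. Its coefficients and the entries in (11) and (12) are rationals of polynomial length. Determinants and linear systems over the rationals can be evaluated in polynomial time [Edmonds (1967)]. $\square$

If the alleles occupy sectors of the directed cycle, the size of the determinant does not depend on $N$.

COROLLARY 4.2. *Let $q=0$, and suppose that the ring consists of $K$ arcs of constant fitness, with distinct fitnesses $s_1,\dots,s_K$. Let $d_{lm}$ be the clockwise distance from the last individual of arc $l$ to the last individual of arc $m$, with $d_{ll}=0$. Then*

$$\mathbb P[R=s_k]=\frac{\det\bigl((s_l/s_k)^{d_{lm}}\bigr)_{l,m=1}^K}{\prod_{l\ne k}\bigl(1-(s_l/s_k)^N\bigr)}.\tag{13}$$

PROOF. Number the individuals so that the arcs end at $f_1<\cdots<f_K=N$. If $j$ is not one of these positions, then $r_j=r_{j+1}$, and so $G_je_j-r_jG_{j+1}e_{j+1}=e_j$. These column operations, carried out in increasing order of $j$, reduce (12) to its principal minor on $f_1,\dots,f_K$.

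With $\theta=y^N$, the entry in row $f_m$ and column $f_l$ is

$$\frac{y^{f_l-f_m}(ys_l)^{d_{lm}}}{1-(ys_l)^N}.$$

The factors $y^{f_l-f_m}$ do not affect the determinant. Multiply (4) by $1-(ys_k)^N$ and let $y\to1/s_k$. $\square$

For $K=2$, (13) is Moran's formula.

**5. Random initial conditions.** With three or more fitness values, the fixation probabilities depend on $q$ and on the order of the founders, as we shall see in Section 7. Nevertheless, a form of Maruyama's invariance principle remains true.

THEOREM 5.1. *If founders of given fitnesses are placed on the ring in uniformly random order, then the fixation probability of each is given by the well-mixed formula (6), whatever the value of $q$.*

PROOF. Rotate the ring so that the founder in question comes first. Average (5) over all permutations of $r_2,\dots,r_N$. For each fixed $\zeta$, the average of the product is the right side of (6). By (2), the weights $c(\zeta)/[N-1]!$ sum to one. $\square$

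The answer is simplest when the founders are drawn independently from a base population. Let this have fitness values $s_1<\cdots<s_K$, at frequencies $p_1,\dots,p_K>0$. The function $\sum_kp_k/(x-s_k)$ has exactly one zero $z_j$ in each interval $(s_j,s_{j+1})$. Hence

$$\sum_{k=1}^K\frac{p_k}{1-\alpha s_k}=\frac{\prod_{j=1}^{K-1}(1-\alpha z_j)}{\prod_{k=1}^K(1-\alpha s_k)},\qquad p_k=\frac{\prod_j(s_k-z_j)}{\prod_{l\ne k}(s_k-s_l)}.\tag{14}$$

This description of a distribution by interlacing sequences is classical; see Kerov (1993).

COROLLARY 5.2. *For independently drawn founders and every $q\in[0,1]$,*

$$\mathbb P[R=s_k]=\frac{\prod_{j=1}^{K-1}(s_k^N-z_j^N)}{\prod_{l\ne k}(s_k^N-s_l^N)}.\tag{15}$$

PROOF. Average (4) over the founders. By independence, (2) and (14),

$$\mathbb E\left[\frac1{1-\theta R^N}\right]=\prod_{\alpha^N=\theta}\ \sum_k\frac{p_k}{1-\alpha s_k}=\frac{\prod_j(1-\theta z_j^N)}{\prod_k(1-\theta s_k^N)}.$$

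Now compare partial fractions. $\square$

In particular, if the base population is fixed and $N\to\infty$, then

$$\mathbb P[R=s_k]\sim\prod_{j=k}^{K-1}\left(\frac{z_j}{s_{j+1}}\right)^N.$$

This gives the exact asymptotic chance that an inferior allele is fixed under strong selection.

**6. Interference.** Draw the founders' backgrounds independently, as in Corollary 5.2. Suppose that the first founder also carries a new mutation, which multiplies its fitness by $\rho>0$. Let $\pi(\rho)$ be the probability that this mutation is fixed. Write

$$h(y)=1+y+\cdots+y^{N-1}.$$

If there is no variation in the background, $\pi(\rho)$ is Moran's value $\pi_0(\rho)=1/h(1/\rho)$.

THEOREM 6.1. *For all $N\ge2$ and $q\in[0,1]$, and every base population with $K\ge2$,*

$$\frac1N<\pi(\rho)<\pi_0(\rho)\quad\text{if }\rho>1,\qquad\qquad\pi_0(\rho)<\pi(\rho)<\frac1N\quad\text{if }\rho<1.$$

We first condition on the fitness of the mutant.

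LEMMA 6.2. *If the first founder has fitness $a$ and the others are drawn independently from the base population, its fixation probability is*

$$v(a)=\frac{\prod_{j=1}^{K-1}h(z_j/a)}{\prod_{k=1}^Kh(s_k/a)}.\tag{16}$$

*This is strictly increasing in $a$.*

PROOF. Average (5) over $r_2,\dots,r_N$. Apply (2), then (14) with $\alpha=\zeta/a$, and finally the identity $\prod_{\zeta^N=1,\,\zeta\ne1}(1-\zeta y)=h(y)$. This gives (16).

The function $\psi(y)=yh'(y)/h(y)$ is the mean of the distribution on $\{0,\dots,N-1\}$ with weights proportional to $y^m$. It is therefore positive and strictly increasing. Since $z_j<s_{j+1}$,

$$\frac{av'(a)}{v(a)}=\psi(s_1/a)+\sum_{j=1}^{K-1}\bigl(\psi(s_{j+1}/a)-\psi(z_j/a)\bigr)>0.\qquad\square$$

The comparison with $\pi_0$ will come from a maximum principle in the variables $z_j$. The next lemma supplies the operator.

LEMMA 6.3. *Let $\rho\ne1$, and put*

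$$f(y)=(1-y)h(y/\rho),\qquad\lambda=1+2\psi(1/\rho),\qquad L=\left(y\frac d{dy}\right)^2-\lambda y\frac d{dy}.$$

*For $y>0$ with $y\ne1$, the ratio $Lf(y)/f(y)$ is nonzero and has the sign of $\rho-1$.*

PROOF. Direct differentiation gives

$$Lf(1)=h(1/\rho)\bigl(\lambda-1-2\psi(1/\rho)\bigr)=0.$$

Expanding $f$ in powers of $y$, we find

$$Lf(y)=(1-\rho)\sum_{m=1}^{N-1}m(m-\lambda)\rho^{-m}y^m-N(N-\lambda)\rho^{1-N}y^N.$$

Note that $\psi(1)=(N-1)/2$. If $\rho>1$, then $1<\lambda<N$. The coefficient of $y^m$ is then positive for $1\le m<\lambda$ and negative for $\lambda<m\le N$. If $\rho<1$, then $\lambda>N$. The coefficient is then negative for $1\le m<N$ and positive for $m=N$.

In each case Descartes' rule of signs shows that $1$ is the only positive zero of $Lf$. Thus $Lf(y)$ has the sign of $(\rho-1)(1-y)$, while $f(y)$ has the sign of $1-y$. $\square$

PROOF OF THEOREM 6.1. We have

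$$\pi(\rho)=\sum_{k=1}^Kp_k\,v(\rho s_k).\tag{17}$$

By symmetry $\pi(1)=1/N$, so the comparisons with $1/N$ follow from Lemma 6.2.

Now fix $\rho$ and $s_1,\dots,s_K$, and let $z$ range over the closed box $B=\prod_j[s_j,s_{j+1}]$. For each $z\in B$, the second formula in (14) defines nonnegative numbers $p_k$. By partial fractions they satisfy the first formula, and so sum to one. Thus (16) and (17) hold throughout $B$, and $\pi$ is a polynomial in $z$. On the boundary of $B$ at least one $p_k$ vanishes, so the base population has fewer than $K$ fitness values.

As a function of $z_1$, the $k$th term of (17) is a constant multiple of $f(z_1/s_k)$. The operator $L$ commutes with rescaling of its variable. Applying it in the variable $z_1$, we obtain in the interior of $B$

$$L\pi=\sum_{k=1}^Kp_k\,v(\rho s_k)\,\frac{(Lf)(z_1/s_k)}{f(z_1/s_k)}.$$

Suppose that $\rho>1$. Then $L\pi>0$ by Lemma 6.3, whereas at an interior maximum we would have $L\pi\le0$. Every interior value of $\pi$ is therefore strictly smaller than its maximum over the boundary. By induction on $K$, starting from $\pi=\pi_0$ when $K=1$, this maximum is at most $\pi_0$. If $\rho<1$, then $L\pi<0$ and the same argument applies to minima. $\square$

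REMARK 6.4. Since $u_1$ is bounded and continuous, the weak forms of these inequalities extend by approximation to every distribution of background fitness on $(0,\infty)$. The theorem concerns a single mutant and standing variation. It does not cover recombination, or further mutations arising before fixation.

**7. Numerical examples.** For $N=3$ and clockwise fitnesses $(a,b,c)$, formula (5) becomes

$$u_1=\frac{a^2}{(a^2+ab+b^2)(a^2+ac+c^2)}\left(a^2+bc+\frac{a(b+qc)}{1+q}\right).$$

This can be checked by conditioning on the first birth, after which Moran's formula applies. Table 1 shows how much the arrangement matters. Its last row is the average of the first two, as Theorem 5.1 requires.

TABLE 1. *Fixation probabilities for three founders*

| Population | Fitness 3 | Fitness 2 | Fitness 1 |
|---|---|---|---|
| Directed cycle, order $(3,2,1)$ | $153/247$ | $36/133$ | $10/91$ |
| Directed cycle, order $(3,1,2)$ | $126/247$ | $52/133$ | $9/91$ |
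| Well mixed | $279/494$ | $44/133$ | $19/182$ |

To illustrate Theorem 6.1, keep $N=3$ and let the backgrounds have fitness $1$ or $3$ with equal probability, so that $z_1=2$. A mutation that doubles fitness is fixed with probability

$$\tfrac12\bigl(v(2)+v(6)\bigr)=\tfrac12\left(\tfrac{48}{133}+\tfrac{208}{301}\right)\approx0.526.$$

In a uniform background the value is $4/7\approx0.571$.

For two alleles, spatial invariance holds on every connected regular graph, and one might expect the same of Theorem 5.1. Our last example shows that this is false. Take the *undirected* cycle of four sites, on which each individual replaces each of its two neighbours at a rate equal to its fitness. Give the founders fitnesses $2,1,0,0$, where zero is understood as a limit. Write $w(\cdot)$ for the probability that fitness $2$ is fixed from a given arrangement. Moran's formula gives $8/15$, $12/15$ and $14/15$ for the states containing only fitnesses $2$ and $1$. Conditioning on the first change,

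$$\begin{aligned}
6w(2210)&=2+\tfrac{28}{15}+w(2110)+\tfrac{12}{15},&\qquad 6w(2110)&=2w(2210)+\tfrac{24}{15}+\tfrac8{15},\\
6w(2100)&=2+2w(2210)+w(2110),&3w(2010)&=2w(2210)+w(2110).
\end{aligned}$$

Hence $w(2100)=188/255$ and $w(2010)=206/255$. A random arrangement gives $\frac23w(2100)+\frac13w(2010)=194/255$, whereas (6) gives $34/45$. By continuity the two values still differ when the zeros are replaced by small positive fitnesses.
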